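\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ODW}{\mathcal{O}_{\mathrm{DW}}}
\newcommand{\OM}{\mathcal{O}_{\mathrm{M}}}
\newcommand{\Oeta}{\mathcal{O}_{\eta}}
\begin{document}
\title{Density Order without Threshold for Interacting Fermions in Quantum Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermi atoms in an optical lattice inside a cavity can develop density, antiferromagnetic or pair order, depending on the polarization angle $\theta$ of the pump. We derive exact results on this competition for the attractive Hubbard chain in the thermodynamic limit. At half filling, whenever the pump couples to the density, the chain is superradiant at arbitrarily weak cavity coupling $g_{\mathrm{eff}}<0$ and for every attraction $U$. This follows from a bound, independent of $U$, showing that the staggered susceptibility diverges at least logarithmically. The proof uses Lee-Yang zeros and twisted boundary conditions, and needs neither the Bethe ansatz nor bosonization. We also show that at any filling antiferromagnetism requires $-|g_{\mathrm{eff}}|\cos2\theta\ge|U|/2$, where the constant $1/2$ is optimal. Below this line the half-filled chain has a single density wave phase and no pair condensate.
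\end{abstract}

\maketitle

\textit{Introduction.} A Fermi gas that scatters pump light into an optical cavity can organize itself into a density pattern. This transition has been observed without interactions~\cite{Zhang} and at unitarity~\cite{Helson}. For free fermions its threshold vanishes when the cavity wavevector nests the Fermi surface~\cite{Nesting}. Camacho-Guardian, Paredes and Caballero-Ben\'itez~\cite{CPC} considered a Hubbard chain with attraction and a pump of adjustable polarization. By diagonalizing rings of up to ten sites, they identified density wave (DW), antiferromagnetic (AFM), pair superfluid and pair density wave regions. Related models have since been studied with the density matrix renormalization group~\cite{Fan}, with fluctuations around the mean cavity field~\cite{Tolle}, with dynamical mean-field theory~\cite{Souza} and with pairing mean fields~\cite{Sharma}.

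In the thermodynamic limit the cavity acts as a self-consistent field, and the threshold vanishes if the susceptibility of the bare matter diverges~\cite{Bog,Roman,Hormann}. The difficulty is to establish this divergence in the presence of interactions. Nesting is not enough, since the half-filled two-leg ladder is nested and is nevertheless gapped by weak interactions~\cite{Ladder}. The Lieb-Schultz-Mattis argument~\cite{LSM} is not enough either, since it allows a gapped dimerized state. For the chain, field theory predicts a divergence~\cite{AO}, but we know of no proof. The recent proof of long-range order in the half-filled Hubbard model~\cite{MS} concerns strong coupling in two or more dimensions.

In this article, we prove the divergence for the chain at every attraction, with an explicit rate. We deduce that the model of Ref.~\cite{CPC} has no self-organization threshold at half filling. We then bound the polarization angle at which AFM order appears, and show that the half-filled DW phase below this angle carries no pair condensate.

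\textit{Model and effective Hamiltonian.} Two species of fermions occupy a ring with an even number $L\ge4$ of sites. With $t>0$ and $u=-U\ge0$, the Hubbard Hamiltonian is
\begin{equation}
H_f=tK-u\sum_j\left(n_{j\uparrow}-\tfrac12\right)\left(n_{j\downarrow}-\tfrac12\right),
\end{equation}
where $K=-\sum_{j,\sigma}(f^\dagger_{j\sigma}f_{j+1,\sigma}+\mathrm{H.c.})$. The light couples to $D_\sigma=\sum_j(-1)^jn_{j\sigma}$ through $D_x=D_\uparrow+D_\downarrow$ and $D_y=D_\uparrow-D_\downarrow$. For $g_{\mathrm{eff}}<0$, the effective Hamiltonian of Ref.~\cite{CPC} is, up to a constant at fixed particle number,
\begin{equation}
\mathcal H=H_f-\frac{A}{L}D_x^2-\frac{B}{L}D_y^2 ,
\end{equation}
with $A=|g_{\mathrm{eff}}|\cos^2\theta$ and $B=|g_{\mathrm{eff}}|\sin^2\theta$. We write
\begin{equation}
\gamma=B-A=-|g_{\mathrm{eff}}|\cos2\theta .
\end{equation}
Ground states of $\mathcal H$ are taken with periodic boundary conditions and $N_\uparrow=N_\downarrow=\rho L/2$. In statements about $L\to\infty$, $\rho$ denotes the limiting filling.

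We also use the chain in an imposed staggered potential,
\begin{equation}
H(\delta)=H_f-\delta D_x ,
\end{equation}
acting on the whole Fock space. Its lowest eigenvalue is $E_L(\delta)$, and $e(\delta)=\lim_LE_L(\delta)/L$. The induced density imbalance and the associated susceptibility are
\begin{equation}
m(\delta)=-e'(\delta),\qquad \chi(\delta)=m(\delta)/\delta .
\end{equation}

\textit{Competition of quantum phases and order parameters.} Following Ref.~\cite{CPC}, we use
\begin{equation}
\ODW=\frac{\langle D_x^2\rangle}{L^2},\quad
\OM=\frac{\langle D_y^2\rangle}{L^2},\quad
\Oeta=\frac{4\Lambda}{L},
\end{equation}
where $\Lambda$ is the largest eigenvalue of $(\rho_2)_{ij}=\langle f^\dagger_{i\uparrow}f^\dagger_{i\downarrow}f_{j\downarrow}f_{j\uparrow}\rangle$. The central result concerns the bare chain.

\textbf{Theorem 1.} For every $u\ge0$, the function $\chi$ is analytic on $\delta>0$, with $\chi'<0$ and $\chi(\infty)=0$. For $0<\delta\le t$ it satisfies $\chi(\delta)-\chi(2\delta)\ge1/(440t)$. Consequently
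\begin{equation}
\chi(\delta)\ge\frac{\ln(t/\delta)}{305\,t}\qquad(\delta>0).
\label{log}
\end{equation}

Free fermions have $\chi\simeq\ln(8t/\delta)/(\pi t)$ at small $\delta$. The logarithm is therefore the best rate that can hold uniformly in $u$.

\textbf{Theorem 2.} For all $u\ge0$, $A>0$ and $B\ge0$,
\begin{equation}
\liminf_{L\to\infty}\,(A\ODW+B\OM)\ge\frac{t^2e^{-610t/A}}{4A}-3t|1-\rho| .
\label{sr}
\end{equation}

Thus there is no threshold at half filling, and near half filling the threshold in $A$ is at most of order $t/\ln(1/|1-\rho|)$. The next result decides which order is selected.

\textbf{Theorem 3.} Let $u>0$, and let $L$ and $\rho$ be arbitrary.

(a) If $\gamma<u/2$, the ground state is unique and
\begin{equation}
\OM\le\frac1L\sqrt{\frac{2t}{u-2\gamma}} .
\label{noafm}
\end{equation}

(b) If $\gamma>0$ and $\rho\le1$, then $\OM\ge\rho^2-\rho(u+4t)/(2\gamma)$. For $\rho>1$, replace $\rho$ by $2-\rho$.

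At half filling, AFM order therefore sets in between $\gamma=u/2$ and $\gamma=u/2+2t$. Taking $t/u\to0$ shows that the constant $1/2$ cannot be improved. This sharpens the numerical observation~\cite{CPC} that the transition lies beyond $\theta=\pi/4$. In particular, no polarization produces AFM order if $|g_{\mathrm{eff}}|<|U|/2$. Part (a) also shows that any $t>0$ lifts the degeneracy of the DW domain states of Ref.~\cite{CPC}.

\textbf{Theorem 4.} Let $u>0$, $A>0$ and $\gamma<u/2$. The equation $2A\chi(\delta)=1$ has exactly one positive solution $\delta_*$, which is analytic in $A$. At $\rho=1$,
\begin{equation}
\lim_{L\to\infty}\ODW=\frac{\delta_*^2}{4A^2}\ge\frac{t^2}{4A^2}\,e^{-305t/A}.
\label{dw}
\end{equation}
At every filling,
\begin{equation}
\limsup_{L\to\infty}\Oeta\le4\,(1+t/A)\,|1-\rho| .
\label{eta}
\end{equation}

The DW order parameter thus has no jump in this region, and a fixed number of doped pairs produces no pair density wave as $L\to\infty$. Table~\ref{tab} collects the results.

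At half filling, the map $f_{j\downarrow}\to(-1)^jf^\dagger_{j\downarrow}$ reverses $U$ and exchanges $D_x$ with $D_y$. The half-filled chain is therefore superradiant for $U$ of either sign whenever $g_{\mathrm{eff}}<0$ and $0<\theta<\pi/2$.

\begin{table}[t]
\caption{Order parameters for $L\to\infty$, with $u,A>0$. A dash means that no claim is made.}
\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Region & $\ODW$ & $\OM$ & $\Oeta$\\ \hline
$\gamma<u/2$, $\rho=1$ & $>0$ & $0$ & $0$\\ \hline
$\gamma<u/2$, $\rho$ near $1$ & $>0$ & $0$ & Eq.~\eqref{eta}\\ \hline
$\gamma<u/2$, any $\rho$ & -- & $0$ & Eq.~\eqref{eta}\\ \hline
$\gamma>(u+4t)/2\rho$, $\rho\le1$ & -- & $>0$ & --\\ \hline
\end{tabular}
\end{table}

\textit{Complex potentials and finite rings.} The proof of Theorem 1 compares the infinite chain with a twisted ring. The twist forces a response of order $1/L$ however weak the potential is, while a ring with $L\gg t/\delta$ cannot be told apart from the infinite chain. Each factor of two in $\delta$ then adds a fixed amount to $\chi$. Using a zero mode in a twisted background to bound a response is in the spirit of Vafa and Witten~\cite{VW}.

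In this section and the next we allow boundary conditions $f_{L+1,\sigma}=b_\sigma f_{1\sigma}$ with $b_\sigma=\pm1$. They do not affect $e(\delta)$. Let $Z(\delta,t)=\Tr e^{-\beta H(\delta)}$, with $\delta$ and $t$ complex.

\textbf{Lemma 1.} $Z(\delta,t)\ne0$ if $\re\delta>2|\im t|$.

For real $t$ this is a case of the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi~\cite{RMZT}. We need complex $t$, so we give a proof. Its second step follows Lieb and Sokal~\cite{LS}.

\textit{Proof.} Put $s_{j\sigma}=(-1)^j(2n_{j\sigma}-1)$, with eigenvalues $\pm1$. Then $D_x=\frac12\sum s_{j\sigma}$ and the interaction is $-\frac u4\sum_js_{j\uparrow}s_{j\downarrow}$. With $\tau=\beta/n$, consider
\begin{equation}
F=\Tr\prod_{r=1}^n\Big[e^{-\tau(tK-\delta D_x)}\,e^{\sum_{j,\sigma}a_{rj\sigma}s_{j\sigma}}\Big].
\end{equation}
Up to a nonzero factor, $F=\prod_\sigma\det(1+M_\sigma)$, where
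\[
M_\sigma=\prod_re^{\tau\Gamma}e^{2\epsilon a_{r\sigma}},\qquad\Gamma=\delta\epsilon-tk .
\]
Here $\epsilon=\mathrm{diag}((-1)^j)$, $a_{r\sigma}=\mathrm{diag}(a_{rj\sigma})$, and $k$ is the one-particle hopping matrix of species $\sigma$. Since $k\epsilon=-\epsilon k$ and $\|k\|\le2$,
\[
\Gamma^\dagger\epsilon+\epsilon\Gamma=2\re\delta-2(\im t)\,i\epsilon k>0 .
\]
The form $v^\dagger\epsilon v$ thus increases strictly under $e^{\tau\Gamma}$. It does not decrease under $e^{2\epsilon a_{r\sigma}}$ if all $\re a_{rj\sigma}>0$. Hence $M_\sigma v=-v$ is impossible for $v\neq0$, and $F\ne0$ on this product of half-planes.

Inserting an interaction factor $e^{\tau us_{j\uparrow}s_{j\downarrow}/4}$ at step $r$ replaces $F$ by a positive multiple of $F+c\,\partial_a\partial_{a'}F$. Here $a=a_{rj\uparrow}$, $a'=a_{rj\downarrow}$ and $c=\tanh(\tau u/4)$, and we may assume $c>0$. We show that this creates no zeros.

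In each variable $F$ has the form $\phi(a)=\alpha e^a+\alpha'e^{-a}$. If such a function has no zero for $\re a>0$, then $|\alpha'|\le|\alpha|$, and so $\re(\phi'/\phi)>0$ there. Applying this first in $a$ and then in $a'$, we find for every $\re z\ge0$ that
\begin{align*}
0&\ne(z+\partial_{a'})(F+cz\,\partial_aF)\\
&=\partial_{a'}F+z\,(F+c\,\partial_a\partial_{a'}F)+cz^2\partial_aF .
\end{align*}
This polynomial in $z$ has degree two and both roots have negative real part. Its middle coefficient is therefore nonzero, as claimed. The new function has the same form, so all interaction factors can be inserted in turn.

Finally, set every $a_{rj\sigma}=\tau\xi/2$ with $\re\xi>0$ and let $n\to\infty$. The Trotter limit is $Z(\delta+\xi,t)$, which is nonzero for large real $\xi$. By Hurwitz's theorem it has no zero for $\re\xi>0$. $\square$

The particle-hole map $f_{j\sigma}\to(-1)^jf^\dagger_{j\sigma}$ shows that $Z$ is even in $\delta$. It is also entire and of exponential type. By Hadamard's factorization, $\partial_\delta\ln Z$ is a sum of terms $(\delta-\delta_k)^{-1}+(\delta+\delta_k)^{-1}$ with $|\re\delta_k|\le2|\im t|$. Therefore
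\begin{equation}
m_{L,\beta}=\frac{\partial_\delta\ln Z}{\beta L}
\quad\text{satisfies}\quad\re m_{L,\beta}\ge0
\label{pos}
\end{equation}
in the domain of Lemma 1.

For real $t$ and $\delta>0$ we have $0\le m_{L,\beta}\le1$, so these functions form a normal family on $\re\delta>0$. By Vitali's theorem they converge there, as $\beta\to\infty$, to $m_L=-E_L'/L$. This continues $E_L$ analytically to the half-plane, with $-\beta^{-1}\ln Z\to E_L$. In the same way $m_L\to m$ as $L\to\infty$.

We use the Herglotz representation in the following form. A function that is analytic with nonnegative real part for $\re\delta>0$, and real and bounded on the positive axis, equals
\begin{equation}
\int_{[0,\infty)}\frac{\delta}{\delta^2+\lambda^2}\,d\nu(\lambda)
\label{herg}
\end{equation}
for a positive measure $\nu$. Both $m_L$ and $m$ have this form. Since $m(\infty)=1$, the measure of $m$ is nonzero, which proves the first sentence of Theorem 1.

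\textbf{Lemma 2.} For real $t>0$, any boundary signs and $\re\delta\ge4t$, we have $|m_L(\delta)-m(\delta)|\le8\cdot2^{-L}$.

\textit{Proof.} Fix $\delta$ and expand $m_{L,\beta}(\delta,t')=\sum_nc_nt'^n$. By Eq.~\eqref{pos} the real part is nonnegative for $|t'|<2t$. Carath\'eodory's inequality gives $|c_n|\le2(\re c_0)(2t)^{-n}$ for $n\ge1$. The constant term is
\[
c_0=\frac{\sinh\beta\delta}{\cosh\beta\delta+e^{-\beta u/2}},
\]
which tends to $1$ as $\beta\to\infty$.

Now give each bond its own hopping amplitude. Since $\ln Z$ is additive over disconnected groups of bonds, every monomial in its Taylor series is supported on a connected set. At order $n<L$ this set is an open arc, on which $b_\sigma$ can be gauged away. The coefficients $c_n$ with $n<L$ thus agree for all even rings of length $L'\ge L$. Hence, at $t'=t$,
\[
|m_{L,\beta}-m_{L',\beta}|\le4\re c_0\sum_{n\ge L}2^{-n}.
\]
Let $\beta\to\infty$ and then $L'\to\infty$. $\square$

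\textit{Twisted rings and density response.} From now on $t$ is real. Zero-free regions are known to imply decay of correlations~\cite{PL} and spectral gaps~\cite{Gap}. We need a gap at complex $\delta$.

\textbf{Lemma 3.} For $\re\delta>0$, $E_L(\delta)$ is a simple eigenvalue of $H(\delta)$. Every other eigenvalue $E$ satisfies $\re E\ge\re E_L(\delta)+\re\delta$.

\textit{Proof.} By analytic continuation, $E_L(\delta)$ is an eigenvalue. Let $\beta$ run over the nonnegative integers in any fixed unit, and let $E_k$ run over all eigenvalues. The series
\[
\sum_\beta Z\,z^\beta=\sum_k(1-ze^{-E_k})^{-1}
\]
has radius of convergence $\min_ke^{\re E_k}$. Since $|Z|^{1/\beta}\to e^{-\re E_L}$, no eigenvalue has a smaller real part than $E_L$.

Remove one copy of $E_L$ from the list of eigenvalues and set
\[
w(\delta)=\re\delta+\max_k\re\,(E_L-E_k)\le\re\delta .
\]
This function is continuous. Away from isolated branch points it is locally a maximum of harmonic functions, so it is subharmonic.

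The spectrum of $H(\delta)$ lies within $\|H_f\|$ of that of $-\delta D_x$. The eigenvalue $L$ of $D_x$ is simple and the others are at most $L-1$. For $\re\delta>2\|H_f\|$ this gives $w\le2\|H_f\|$. Thus $w$ is bounded above on the whole half-plane, and its upper limit on the imaginary axis is at most zero. The Phragm\'en-Lindel\"of principle gives $w\le0$. $\square$

As $\delta\to+\infty$ the eigenvector tends to $|\mathrm{DW}\rangle$, the state with full even sites and empty odd sites. Being simple, it keeps the conserved quantum numbers of that state for all $\re\delta>0$. In particular it has $N_\uparrow=N_\downarrow=L/2$.

The next lemma combines this gap with a degeneracy under twisted boundary conditions, of the Lieb-Schultz-Mattis type~\cite{LSM,Twist}.

\textbf{Lemma 4.} If $b_\uparrow b_\downarrow=-1$, then $\re m_L(\delta)\ge1/(2L)$ for all $\re\delta>0$.

\textit{Proof.} Define the translation $\mathcal T$ and the particle-hole map $\mathcal C$ by
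\begin{align*}
\mathcal Tf_{j\sigma}\mathcal T^{-1}&=f_{j+1,\sigma},&\mathcal T|0\rangle&=|0\rangle,\\
\mathcal Cf_{j\sigma}\mathcal C^{-1}&=(-1)^jf^\dagger_{j\sigma},&\mathcal C|0\rangle&=|\mathrm{full}\rangle ,
\end{align*}
where $|\mathrm{full}\rangle$ has every orbital occupied. Both are real orthogonal matrices in the occupation basis. Both preserve the parity of the particle number $N$ and send $H(\delta)$ to $H(-\delta)$.

The actions of $\mathcal{TC}$ and $\mathcal{CT}$ on each $f_{j\sigma}$ differ by a sign. Moreover $\mathcal T|\mathrm{full}\rangle=(-b_\uparrow)(-b_\downarrow)|\mathrm{full}\rangle$, because $L$ is even. Hence
\begin{equation}
\mathcal{TC}=b_\uparrow b_\downarrow\,\mathcal{CT}\,(-1)^N .
\end{equation}
The operator $\mathcal S=\mathcal{CT}$ commutes with $H(\delta)$, and $\mathcal{TST}^{-1}=-\mathcal S$ for even $N$. Since $\mathcal S$ is real and commutes with $D_x$, we have $\mathcal S|\mathrm{DW}\rangle=\zeta|\mathrm{DW}\rangle$ with $\zeta=\pm1$.

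Let $H_\pm(\delta)$ be the restrictions of $H(\delta)$ to even $N$ and $\mathcal S=\pm\zeta$. Then $E_L$ belongs to $H_+$, and $\mathcal T$ maps $H_+(-\delta)$ to $H_-(\delta)$. The restrictions are real matrices for real $\delta$. So if $E$ is an eigenvalue of $H_+(-\bar\delta)$, then $\bar E$ is an eigenvalue of $H_-(\delta)$.

The function $E_L$ is algebraic. It therefore continues analytically, as an eigenvalue of $H_+$, across all but finitely many points $i\lambda$ of the imaginary axis. At such a point and for small $\xi>0$, the number $\overline{E_L(i\lambda-\xi)}$ is an eigenvalue of $H_-(i\lambda+\xi)$. Lemma 3 gives
\[
\re E_L(i\lambda-\xi)-\re E_L(i\lambda+\xi)\ge\xi .
\]
Letting $\xi\to0$ yields $\re m_L(i\lambda)\ge1/(2L)$. A nonnegative harmonic function is at least the Poisson integral of its boundary values, so the bound holds throughout the half-plane. $\square$

\textit{Proof of Theorem 1.} Set $t=1$ and $q(z)=\chi(z)-\chi(2z)$. Define $q_L$ in the same way from $m_L$, on a ring with $b_\uparrow b_\downarrow=-1$. By Eq.~\eqref{herg},
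\begin{equation}
q(z)=\int\frac{3z^2\,d\nu(\lambda)}{(z^2+\lambda^2)(4z^2+\lambda^2)},
\end{equation}
and likewise for $q_L$. By Lemma 4, $m_L-1/(2L)$ also has the form \eqref{herg}. Therefore $q_L(\delta)\ge1/(4L\delta)$ for $\delta>0$.

Fix $0<\delta\le1$ and choose an even $L$ with $64\le L\delta\le66$. Put $d=\delta/2$ and $Q=q(\delta)+q_L(\delta)$. Then $Q\ge q_L(\delta)\ge1/264$.

On the positive axis, $q(r)/r^2$ is nonincreasing and $r^2q(r)$ is nondecreasing. Also $|z^2+\lambda^2|\ge(|z|^2+\lambda^2)\re z/|z|$. For $\re z\ge d$ these facts give
\[
|q(z)|\le\frac{|z|^2}{d^2}\,q(|z|)\le\frac{|z|^4}{d^4}\,q(d)\le4\,\frac{|z|^4}{d^4}\,q(\delta),
\]
and the same holds for $q_L$. The function
\[
\Phi(z)=(d/z)^4\,[q_L(z)-q(z)]
\]
therefore satisfies $|\Phi|\le4Q$ in the strip $d\le\re z\le4$. On $\re z=4$, Lemma 2 gives
\[
|\Phi|\le8^{-4}\cdot3\cdot2^{-L}\le4Q\,2^{-L}.
\]
By the three-lines theorem,
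\[
|\Phi(\delta)|\le4Q\,2^{-L(\delta-d)/(4-d)}\le4Q\,2^{-L\delta/8}\le Q/64 .
\]
Thus $|q_L(\delta)-q(\delta)|\le Q/4$, and so $q(\delta)\ge\frac35q_L(\delta)\ge1/440$.

Summing over the points $2^k\delta\le1$ gives $\chi(\delta)\ge\log_2(1/\delta)/440$. This implies Eq.~\eqref{log}, which is trivial for $\delta>t$. $\square$

\textit{Phases of the atoms in the cavity.} We return to periodic boundary conditions and write $x=|1-\rho|$. For every $\delta>0$, completing the square gives
\[
\mathcal H\le H(\delta)+L\delta^2/4A .
\]
For $\rho\le1$, take as a trial state the half-filled ground state of $H(\delta)$ on $\rho L$ consecutive sites, and leave the other sites empty. An empty site has energy $-u/4$, while $e(\delta)\ge-u/4-2t-\delta$. The case $\rho>1$ follows by particle-hole symmetry. The ground state of $\mathcal H$ thus satisfies
\begin{equation}
\frac{\langle\mathcal H\rangle}{L}\le e(\delta)+\frac{\delta^2}{4A}+x(2t+\delta)+o(1).
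\label{trial}
\end{equation}

\textit{Proof of Theorem 2.} Choose $\delta=te^{-305t/A}$. By Theorem 1, $\chi\ge1/A$ on $(0,\delta]$, and hence $e(0)-e(\delta)\ge\delta^2/2A$. Now
\[
A\ODW+B\OM=\langle H_f-\mathcal H\rangle/L ,
\]
and $\langle H_f\rangle/L\ge e(0)-o(1)$ in every state. Equation~\eqref{trial} and $\delta\le t$ give Eq.~\eqref{sr}. $\square$

\textit{Proof of Theorem 3.} Part (a) applies Lieb's spin-reflection positivity~\cite{Lieb} and Gaussian domination~\cite{GD}. What makes this possible is that the cavity term can be absorbed into the attraction as long as $\gamma<u/2$. With $\kappa=(u/2-\gamma)/L>0$, and up to a constant,
\begin{align}
\mathcal H={}&\sum_\sigma\Big(tK_\sigma-\frac{2A}{L}D_\sigma^2\Big)+\kappa D_y^2\nonumber\\
&+\frac u2\sum_j\Big(n_{j\uparrow}-n_{j\downarrow}-\frac{(-1)^jD_y}{L}\Big)^2 ,
\end{align}
where $K_\sigma$ is the hopping of species $\sigma$. This has the form
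\[
h\otimes1+1\otimes h+\sum_{k=0}^L(V_k\otimes1-1\otimes V_k)^2 .
\]
Here $h$ is real symmetric, and the $V_k$ are real linear combinations of the one-species occupations $n_j$ that span all of them. The term $k=0$ is $\kappa D_y^2$.

Write a normalized state as a square matrix $W$, with rows labeled by $\uparrow$ configurations and columns by $\downarrow$ configurations. In the Hilbert-Schmidt norm its energy is
\[
\mathcal E(W)=\Tr W^\dagger(hW+Wh)+\sum_k\|V_kW-WV_k\|^2 .
\]
Let $W_l=(WW^\dagger)^{1/2}$ and $W_r=(W^\dagger W)^{1/2}$. For Hermitian $V$ and $V'$, the singular value decomposition and $2|ab|\le|a|^2+|b|^2$ give
\[
2\|V'W-WV\|^2\ge\|[V',W_l]\|^2+\|[V,W_r]\|^2 .
\]
The right side does not change when a real constant is added to $V'$. Let $\mathcal E_y$ be the energy with $\kappa D_y^2$ replaced by $\kappa(D_y-y)^2$. It follows that
\begin{equation}
\mathcal E_y(W)\ge\tfrac12\mathcal E(W_l)+\tfrac12\mathcal E(W_r).
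\label{rp}
\end{equation}

Ground states solve
\[
hW+Wh+\sum_k[V_k,[V_k,W]]=EW ,
\]
and they are spanned by Hermitian solutions. For a Hermitian solution $W$, Eq.~\eqref{rp} at $y=0$ shows that $|W|-W\ge0$ is also a solution.

Suppose a solution $W'\ge0$ annihilates a vector $v$. The expectation of the equation in $v$ gives $W'V_kv=0$ for all $k$, and the equation applied to $v$ then gives $W'hv=0$. The kernel is thus invariant under all $n_j$ and under hopping, so it is either trivial or the whole space. Hence every Hermitian ground state is definite. Two definite matrices cannot be orthogonal, so the ground state is unique, with $W$ real and positive definite.

By Eq.~\eqref{rp}, the ground energy at any $y$ is at least $E$. Perturbation theory to second order in $y$ then gives $\langle D_y\rangle=0$ and
\[
\langle D_y(\mathcal H-E)^{-1}D_y\rangle\le1/(4\kappa).
\]
Each hop changes $D_y$ by $\pm2$, so
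\[
\langle D_y(\mathcal H-E)D_y\rangle=-2t\langle K\rangle\le4tL .
\]
The Cauchy-Schwarz inequality yields $\langle D_y^2\rangle^2\le tL/\kappa$, which is Eq.~\eqref{noafm}.

For (b), write the interaction as $-u\sum_jn_{j\uparrow}n_{j\downarrow}$, which shifts $\mathcal H$ by a constant. A configuration with all $\uparrow$ atoms on even sites and all $\downarrow$ atoms on odd sites has energy $-B\rho^2$ per site. Since $D_x^2+D_y^2=2\sum_\sigma D_\sigma^2\le\rho^2L^2$, the energy per site of any state is at least
\[
-2t\rho-u\rho/2-A\rho^2-\gamma\OM .
\]
Comparing the two proves the claim. $\square$

\textit{Proof of Theorem 4.} By Theorem 1, $\chi$ decreases from $\infty$ to $0$ with $\chi'<0$. So $\delta_*$ exists, is unique and is analytic in $A$. The derivative of $e(\delta)+\delta^2/4A$ is $\delta[1/2A-\chi(\delta)]$, so its minimum $e_A$ is attained at $\delta_*$. Equation~\eqref{log} gives $\delta_*\ge te^{-305t/(2A)}$, and $m\le1$ gives $\delta_*\le2A$.

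We use the standard decoupling of a collective square~\cite{Bog}, in the following form. For Hermitian $G$ and $Y$,
\begin{align}
G-\frac ALY^2\ge{}&\min_{|\delta|\le2A\|Y\|/L}\Big[E_0(G-\delta Y)+\frac{L\delta^2}{4A}\Big]\nonumber\\
&-A-\frac{\|[Y,[Y,G]]\|}{8L},
\label{dec}
\end{align}
where $E_0$ denotes the lowest eigenvalue.

To check this, note that $G-(2Ay/L)Y+Ay^2/L$ is bounded below by the minimum in Eq.~\eqref{dec}, for every real $y$. Multiply this inequality on both sides by $(2\pi L)^{-1/4}e^{-(Y-y)^2/4L}$ and integrate over $y$. The last two terms become $-AY^2/L+A$. The first becomes the average of $e^{isY}Ge^{-isY}$ over a centered Gaussian $s$ of variance $1/4L$. This average differs from $G$ by at most $\|[Y,[Y,G]]\|/8L$, which proves Eq.~\eqref{dec}. In each use below, the double commutator is $O(L)$.

Take $G=H_f$ and $Y=D_x$. Since $\OM\to0$ by Theorem 3, Eqs.~\eqref{trial} and \eqref{dec} show that $\langle\mathcal H\rangle/L\to e_A$ at $\rho=1$. At fixed $B$ this holds on an open interval of $A$. The finite-size energy per site is concave in $A$ with derivative $-\ODW$, and $e_A$ is differentiable with derivative $-\delta_*^2/4A^2$. The derivatives therefore converge, which gives Eq.~\eqref{dw}.

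For the pairs, let $P=\sum_jf_{j\downarrow}f_{j\uparrow}$ and $X=P+P^\dagger$. With the real matrix $R=f_i^\dagger f_j$, positivity of $W$ gives $(\rho_2)_{ij}=\Tr(WRWR^T)\ge0$. By uniqueness of the ground state, $\rho_2$ is also translation invariant. Hence $\Lambda=\langle P^\dagger P\rangle/L$ and
\[
\Oeta=2\langle X^2\rangle/L^2+O(1/L).
\]
The operators $D_x$ and $X$ are two components of a vector under the pseudospin SU(2) symmetry of $H_f$~\cite{YZ}. The lowest eigenvalue of $H_f-\delta D_x-\delta'X$ is therefore $E_L(\sqrt{\delta^2+\delta'^2})$. Applying Eq.~\eqref{dec} on Fock space, first with $Y=X$ and then with $Y=D_x$, gives
\[
H_f-\frac AL(D_x^2+X^2)\ge Le_A-o(L).
\]
Take the expectation in the ground state of $\mathcal H$. Using $\OM\to0$ and Eq.~\eqref{trial} at $\delta_*$, we obtain
\[
A\langle X^2\rangle/L^2\le x(2t+2A)+o(1),
\]
which is Eq.~\eqref{eta}. $\square$

\textit{Experimental considerations and measurement.} The intracavity photon number is proportional to $A\ODW+B\OM$~\cite{CPC}, so Eq.~\eqref{sr} bounds a directly measured signal. Its proof uses only the energy. It therefore holds in any state once the excess energy per site is subtracted from the right side, and in a thermal state this excess is at most $k_BT\ln4$. The constants in Eq.~\eqref{sr} are far from optimal and should not be used to estimate a critical temperature. Heating by cavity loss~\cite{Tolle} lies outside the Hamiltonian description.

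The bounds of Theorem 3 are useful at realistic parameters. For the $^6$Li values quoted in Ref.~\cite{CPC}, $t/h=400$~Hz and $|U|/h=2.9$~kHz, the half-filled AFM onset lies between $\gamma/h=1.45$~kHz and $2.25$~kHz. The half-filled examples of that work, at $t=0.1u$, now extend to infinite size. The point $g_{\mathrm{eff}}=-u$, $\theta=3\pi/10$ has $\gamma\simeq0.31u$ and is a pure DW. The point $g_{\mathrm{eff}}=-0.75u$, $\theta=\pi/2$ has $\OM\ge1/15$ for every $L$.

\textit{Summary and discussion.} We have shown that the staggered density susceptibility of the half-filled Hubbard chain diverges at every attraction, at least logarithmically. In a cavity the chain therefore orders without threshold. For $-|g_{\mathrm{eff}}|\cos2\theta<|U|/2$ and $\theta<\pi/2$, the order is a density wave with an analytic order parameter, no antiferromagnetism and no pair condensate. Theorem 3 also holds on any connected bipartite lattice with equal sublattices and maximal coordination $z$, with $2t$ replaced by $zt$.

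Three questions are not settled here. At fixed $U<0$, field theory suggests $m\sim\delta^{1/3}$ up to logarithms~\cite{AO}, which would replace the exponential in Eq.~\eqref{dw} by a power of $A$. At finite doping, Eq.~\eqref{eta} limits pair order but does not exclude it. Finally, we have not determined whether density order can coexist with antiferromagnetism for $\gamma\ge|U|/2$.

\end{document}
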